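\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\ot}{\otimes}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\title{{\bf Biperfect Hopf Algebras with Prescribed Symmetries}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
A finite-dimensional Hopf algebra $H$ over $\C$ is {\em biperfect} if neither $H$ nor $H^*$ has a group-like element other than $1$. Etingof, Gelaki, Guralnick and Saxl [EGGS] obtained the first non-trivial example from the Mathieu group $M_{24}$; for other almost simple groups see [LWX]. Group-like elements are only the most visible classical symmetries of a quantum group, and one would like to know which symmetries survive in their absence.

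By a theorem of Radford [R], a semisimple Hopf algebra has a finite automorphism group. We show that there is no other restriction, even in the biperfect case, and even if one admits the hidden symmetries of the quantum double $D(H)$.

\begin{Theorem}\label{main}
For every finite group $\Gamma$ there is a biperfect semisimple Hopf algebra $H\ne\C$ such that the group $\Aut(H)$ of Hopf automorphisms and the group of braided autoequivalences of $\Rep(D(H))$ are both isomorphic to $\Gamma$.
\end{Theorem}

The second group is the Brauer--Picard group of $\Rep(H)$. The proof also shows that both groups are trivial for the example of [EGGS].

The same construction shows that biperfect Hopf algebras are plentiful.

\begin{Theorem}\label{count}
There is $c>0$ such that for infinitely many $n$ there are at least $n^{c(\log n)^2}$ non-isomorphic biperfect semisimple Hopf algebras of dimension $n$.
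\end{Theorem}

Up to the value of $c$, this is Pyber's upper bound [P] for the number of all groups of order $n$.

The last question in [EGGS] concerns solutions $r\in M_n(\C)\ot M_n(\C)$ of the classical Yang--Baxter equation (CYBE) whose stabilizer $S(r)\subset PGL_n(\C)$ is finite. Here we find a strong restriction.

\begin{Theorem}\label{cybe}
Let $n>1$, and let $r$ be a solution of the CYBE with $S(r)$ finite. Then $r=c\,(1\ot1)+r_0$, where $c\in\C$ and $r_0\in sl_n\ot sl_n$ is a nilpotent operator on $\C^n\ot\C^n$. Moreover, $r_0$ is not skew-symmetric, and its tensor components do not act completely reducibly on $\C^n$.
\end{Theorem}

These results fall short of the classification problem which motivated [EGGS]. All our Hopf algebras are group-theoretical, and we do not decide whether every semisimple Hopf algebra is built from finite groups in the sense of [ENO]. Also, Theorem \ref{cybe} gives necessary conditions only.

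\section{Bicrossproducts}
Let $G=AB$ be an exact factorization of a finite group, i.e.\ $A,B$ are subgroups with $A\cap B=1$. For $a\in A$ and $b\in B$, define $a\cdot b\in B$ and $b\cdot a\in A$ by $abA=(a\cdot b)A$ and $baB=(b\cdot a)B$. These two actions determine the multiplication of $G$, since
\begin{equation}\label{swap}
b^{-1}a=(b^{-1}\cdot a)(a^{-1}\cdot b)^{-1}.
\end{equation}
The bicrossproduct $H=H(G,A,B)$ of Kac and Takeuchi [K,T] is the semisimple Hopf algebra with basis $\delta_ba$ ($b\in B$, $a\in A$) and operations
\begin{equation}\label{ops}
(\delta_ba)(\delta_ca')=\delta_b\delta_{a\cdot c}\,aa',\qquad
\Delta(\delta_xa)=\sum_{bc=x}\delta_ba\ot\delta_c(b^{-1}\cdot a).
\end{equation}
Here the $\delta_b$ are the minimal idempotents of the Hopf subalgebra $\C[B]^*$. Let $p:H\to\C[A]$ be the Hopf algebra map which sends $\delta_1a$ to $a$ and kills the other basis elements. Its kernel is the ideal generated by the augmentation ideal of $\C[B]^*$.

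\begin{Theorem}{\bf [EGGS]}\label{eggs}
$H(G,A,B)$ is biperfect precisely when $A$ and $B$ are both perfect and self-normalizing in $G$.
\end{Theorem}

Call the triple $(G,A,B)$ {\em reduced} if there is no abelian subgroup $T\ne1$ of $A$ for which $TB$ is a subgroup of $G$.

\begin{Proposition}\label{comm}
If $(G,A,B)$ is reduced, then every commutative Hopf subalgebra $K$ of $H(G,A,B)$ lies in $\C[B]^*$.
\end{Proposition}
\proof
We have $(p\ot id)\Delta(\delta_xa)=a\ot\delta_xa$. Hence $K$ is the direct sum of the spaces $K_a:=K\cap\C[B]^*a$. Let $T$ be the set of $a$ with $K_a\ne0$.

Take $\varphi a\in K_a$ with $\varphi(x)\ne0$ for some $x\in B$. Contracting $\Delta(\varphi a)$ with linear functionals in either factor, we see that $K$ contains
$$\sum_c\varphi(bc)\,\delta_c(b^{-1}\cdot a)\quad(b\in B),\qquad\mbox{and}\qquad\sum_b\varphi(bx)\,\delta_ba.$$
The elements of the first kind are nonzero, so $T$ is stable under the action of $B$. The last element is mapped by $p$ to $\varphi(x)a$, so $p(K)$ is the span of $T$. Thus $T$ is an abelian subgroup of $A$. Stability means that $BT\subset TB$, so $TB$ is a subgroup. Hence $T=1$. \qed

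Every isomorphism of triples induces an isomorphism of bicrossproducts. For reduced triples there is a converse.

\begin{Theorem}\label{rec}
Let $(G,A,B)$ and $(G',A',B')$ be reduced.
\begin{enumerate}
\item If $H(G,A,B)\cong H(G',A',B')$, then the two triples are isomorphic.
\item If $A,B$ are perfect and $H^2(G,\C^\times)=0$, then $\Aut(H(G,A,B))$ is the group of automorphisms of $G$ which preserve $A$ and $B$.
\end{enumerate}
\end{Theorem}
\proof
Let $\theta$ be an isomorphism between the two Hopf algebras. By Proposition \ref{comm} it maps $\C[B]^*$ onto $\C[B']^*$. So it induces group isomorphisms $\beta:B\to B'$ and, on the quotients, $\alpha:A\to A'$. It respects the gradings defined by $(p\ot id)\Delta$. Therefore
$$\theta(\delta_ba)=u(a,b)\,\delta_{\beta(b)}\alpha(a)$$
for some function $u:A\times B\to\C^\times$. Comparing the basis elements which occur in (\ref{ops}), we get $\beta(a\cdot b)=\alpha(a)\cdot\beta(b)$ and $\alpha(b\cdot a)=\beta(b)\cdot\alpha(a)$. By (\ref{swap}), $\alpha$ and $\beta$ combine to an isomorphism $G\to G'$. This proves the first part.

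For the second part, it remains to show that $u=1$ when $\alpha$ and $\beta$ are the identity maps. The argument is the beginning of Kac's exact sequence [K,M]. Comparing coefficients in (\ref{ops}) gives
$$u(aa',b)=u(a,b)\,u(a',a^{-1}\cdot b),\qquad u(a,bc)=u(a,b)\,u(b^{-1}\cdot a,c).$$
These are the conditions under which the modified commutation rule
$$b^{-1}a=u(a,b)\,(b^{-1}\cdot a)(a^{-1}\cdot b)^{-1}$$
defines a group structure on $\C^\times\times A\times B$. This group is a central extension of $G$ by $\C^\times$, and it contains $A$ and $B$ as subgroups. Since $H^2(G,\C^\times)=0$, the extension splits. Since $A$ and $B$ are perfect, the splitting agrees on them with the given inclusions. So (\ref{swap}) holds in the extension, and $u=1$. \qed

\section{The Examples}
Put $M:=M_{24}$. By [EGGS], there is an exact factorization $M=PQ$ in which $P\cong PSL(2,23)$ and $Q\cong 2^4\rtimes A_7$ are perfect and self-normalizing. We use the following facts from [AT].
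\begin{enumerate}
\item $P$ is maximal in $M$, and the orbits of $Q$ on the $24$ points have sizes $1,7,16$.
\item $M$ has no outer automorphisms, and $H^2(M,\C^\times)=0$.
\item The even subsets of the $24$ points, taken modulo the Golay code, form an $11$-dimensional $\F_2[M]$-module $V$. Its nonzero vectors are the $276$ pairs of points and the $1771$ sextets. The stabilizer of a sextet has order $2^{10}\cdot3^3\cdot5$.
\end{enumerate}

\begin{Proposition}\label{V}
The module $V$ is irreducible for $P$ and absolutely irreducible for $M$. It is not isomorphic to $V^*$, and $V^Q=0$.
\end{Proposition}
\proof
The order of $2$ modulo $23$ is $11$. So an element of order $23$ in $P$ acts irreducibly on $V$, and its eigenvalues are $\zeta^i$, where $\zeta$ is a suitable primitive $23$rd root of unity and $i$ runs over the nonzero squares modulo $23$. As $-1$ is not a square, $V\not\cong V^*$. The field ${\rm End}_M(V)$ is a subfield of $\F_{2^{11}}$. It is a proper one since $M$ is not abelian, so it is $\F_2$. Finally, $Q$ preserves no pair of points, in view of its orbits, and no sextet, since $7$ divides $|Q|$. \qed

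Let $I$ be a nonempty finite set. Write $M_i,P_i,Q_i$ for the factors of $M^I,P^I,Q^I$, and $V_i$ for the module $V$ with $M^I$ acting through $M_i$. For nonempty $J\subset I$ put $V_J:=\bigotimes_{i\in J}V_i$. These $M^I$-modules are absolutely irreducible and pairwise non-isomorphic, and none of them is dual to any of them.

\begin{Proposition}\label{family}
Let $M^I$ act on a finite $2$-group $N$ which has an invariant normal series with factors of the form $V_J$. Put
$$G:=N\rtimes M^I,\qquad A:=Q^I,\qquad B:=N\rtimes P^I.$$
Then $G=AB$ is an exact factorization, $(G,A,B)$ is reduced, and $H(G,A,B)$ is biperfect.
\end{Proposition}
\proof
The factorization is clearly exact, and $A$ is perfect. For $i\in J$, the restriction of $V_J$ to $M_i$ is a sum of copies of $V$. So $N$ has no trivial composition factor under $P^I$, and $B$ is perfect. It is self-normalizing because $P^I$ is self-normalizing in $M^I$.

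Since $Q^I$ is self-normalizing in $M^I$, we have $N_G(A)=C_N(A)A$. A non-trivial element of $C_N(A)$ would give a nonzero $Q^I$-fixed vector in some $V_J$, contrary to Proposition \ref{V}. So $A$ is self-normalizing, and $H(G,A,B)$ is biperfect by Theorem \ref{eggs}.

Let $T\ne1$ be a subgroup of $A$ such that $TB$ is a subgroup. Choose $i$ so that the projection $T_i$ of $T$ to $Q_i$ is non-trivial. Then $T_iP_i$ is a subgroup of $M_i$ which properly contains $P_i$, so it is $M_i$. Hence $T_i=Q_i$, and $T$ is not abelian. \qed

Now let $X$ be a finite simple graph with vertex set $I$. Apply Proposition \ref{family} to
$$N:=\bigoplus_{e}V_e,$$
where $e\subset I$ runs over the edges of $X$. Denote the resulting group and Hopf algebra by $G_X$ and $H_X$. The group $\Aut(X)$ acts on $G_X$ by permuting the indices, and it preserves $A$ and $B$.

\begin{Theorem}\label{graph}
The group $\Aut(H_X)$ and the group of braided autoequivalences of $\Rep(D(H_X))$ are both isomorphic to $\Aut(X)$.
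\end{Theorem}
\proof
Write $G=G_X$.

\medskip\noindent
{\bf Lemma 1} {\it $H^1(M^I,N)=H^1(M^I,N^*)=0$.}\\
{\bf Proof:} Let $e=\{i,j\}$ be an edge. Since $V_e^{M_i}=0$, the inflation-restriction sequence embeds $H^1(M^I,V_e)$ in the space of $M_j$-invariants of
$$H^1(M_i,V_e)=H^1(M,V)\ot V_j.$$
This space is zero. The same argument applies to $V_e^*$. \qed

\noindent
{\bf Lemma 2} {\it $H^2(G,\C^\times)=0$.}\\
{\bf Proof:} In the Hochschild--Serre spectral sequence for $N\subset G$, the terms of total degree $2$ are
$$H^2(M^I,\C^\times),\qquad H^1(M^I,N^*),\qquad H^2(N,\C^\times)^{M^I}.$$
The first vanishes because $M$ is perfect with trivial multiplier, and the second by Lemma 1. The third is the group of invariant alternating bicharacters of $N$. It embeds in ${\rm Hom}_{M^I}(N,N^*)=0$. \qed

\noindent
{\bf Lemma 3} {\it $\Aut(G)={\rm Inn}(G)\rtimes\Aut(X)$.}\\
{\bf Proof:} A non-trivial element of $\Aut(X)$ permutes the factors of $M^I$ non-trivially, so it is not inner.

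Let $\phi\in\Aut(G)$. It preserves $N$, which is the largest solvable normal subgroup of $G$. As $M$ has no outer automorphisms, after composing $\phi$ with an inner automorphism we may assume that it acts on $M^I$ by a permutation $\tau$ of $I$. Then $\tau$ permutes the composition factors $V_e$ of $N$, so $\tau\in\Aut(X)$. Composing with $\tau^{-1}$, we may assume that $\phi$ is trivial on $M^I$.

Now $\phi|_N$ is a module automorphism of a multiplicity free sum of absolutely irreducible modules over $\F_2$. So it is the identity. Thus $\phi$ is given by a $1$-cocycle $M^I\to N$, and it is inner by Lemma 1. \qed

\noindent
{\bf Lemma 4} {\it $\Aut(H_X)\cong\Aut(X)$.}\\
{\bf Proof:} By Theorem \ref{rec}, Proposition \ref{family} and Lemma 2, $\Aut(H_X)$ is the group of automorphisms of $G$ preserving $A$ and $B$. Write such an automorphism as ${\rm Ad}(g)\circ\tau$ with $\tau\in\Aut(X)$. Then $g\in N_G(A)\cap N_G(B)=A\cap B=1$. \qed

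It remains to treat the double. By [BGM], $\Rep(D(H_X))$ is braided equivalent to $\Rep(D(G))$. We recall the following from [NN] and [NR]. The Lagrangian subcategories of $\Rep(D(G))$ correspond to pairs $(L,b)$, where $L$ is a normal abelian subgroup of $G$ and $b$ is a $G$-invariant alternating bicharacter of $L$. The subcategory attached to $(L,b)$ is $\Rep(G')$, where $G'$ is an extension of $G/L$ by the dual module $L^*$. For $L=1$ one gets the canonical subcategory $\Rep(G)$, and its stabilizer in the group of braided autoequivalences is ${\rm Out}(G)\ltimes H^2(G,\C^\times)$.

In our case $L\subset N$. If $L\ne1$, then the quotient of $G'$ by its largest solvable normal subgroup is $M^I$, and $G'$ has a chief factor $V_e^*$. No automorphism of $M^I$ carries $V_e^*$ to a module $V_J$, so $G'\not\cong G$. Hence every braided autoequivalence preserves the canonical subcategory $\Rep(G)$. The result follows from Lemmas 2 and 3. \qed

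By Frucht's theorem [F], every finite group is $\Aut(X)$ for some finite simple graph $X$. This proves Theorem \ref{main}. If $X$ is a single vertex, then $H_X$ is the dual of the Hopf algebra of [EGGS].

\medskip
The proof of Theorem \ref{count} adapts Higman's count of $p$-groups [H].

\medskip\noindent
{\bf Proof of Theorem \ref{count}:}
Let $I=\{1,2\}$ and $U=\F_2^k$, and let $\mu:U\ot U\to U$ be a surjective linear map. Put
$$N_\mu:=(V_1\ot U)\times(V_2\ot U)\times(V_I\ot U),$$
with multiplication
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+\hat\mu(x,y')),$$
where $\hat\mu(v\ot u,w\ot u'):=v\ot w\ot\mu(u\ot u')$. This is a group of order $2^{143k}$ on which $M^I$ acts, and $[N_\mu,N_\mu]=V_I\ot U$. Proposition \ref{family} gives a biperfect Hopf algebra $H_\mu$ of dimension $n=2^{143k}|M|^2$.

Suppose that $H_\mu\cong H_{\mu'}$. By Theorem \ref{rec} there is an isomorphism $N_\mu\rtimes M^I\to N_{\mu'}\rtimes M^I$. It maps $N_\mu$ onto $N_{\mu'}$, and we may assume that on $M^I$ it is the identity or the flip. In the first case it induces module isomorphisms on $N_\mu/[N_\mu,N_\mu]$ and on $[N_\mu,N_\mu]$. By absolute irreducibility, these are given by three elements of $GL(U)$. They respect the commutator map, so $\mu'$ is in the $GL(U)^3$-orbit of $\mu$. In the second case $\mu'$ is in the orbit of the opposite of $\mu$.

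There are at least $2^{k^3-2}$ surjective maps $\mu$, and $|GL(U)|<2^{k^2}$. So we get at least $2^{k^3-3k^2-3}$ isomorphism classes. Since $\log_2n=143k+O(1)$, the theorem follows. \qed

\section{Lie Bialgebras}
A finite-dimensional Lie bialgebra is the same as a Manin triple $(\dd,\g_1,\g_2)$. Here $\dd$ is a Lie algebra with a nondegenerate invariant symmetric form, and $\g_1,\g_2$ are complementary isotropic subalgebras. The Lie bialgebra is {\em biperfect} if $\g_1$ and $\g_2$ are perfect. If $e_i\in\g_1$ and $e^i\in\g_2$ are dual bases, then $r_\dd:=\sum e_i\ot e^i$ solves the CYBE, and its symmetric part is invariant.

Let $\nn$ be the radical of $\dd$, and put $\s:=\dd/\nn$. Denote by $\p_1,\p_2\subset\s$ and $\bar r\in\s\ot\s$ the images of $\g_1,\g_2$ and $r_\dd$.

\begin{Theorem}\label{nil}
Let $(\dd,\g_1,\g_2)$ be biperfect. Then $\p_1\cap\p_2$ consists of nilpotent elements of $\s$, and $\bar r\in\Lambda^2(\p_1\cap\p_2)$. In particular, $r_\dd$ acts nilpotently on $W\ot W$ for every finite-dimensional $\dd$-module $W$.
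\end{Theorem}
\proof
The Lie algebra $\dd=\g_1+\g_2$ is perfect. So its center $[\dd,\dd]^\perp$ is zero, and $\nn$ acts by zero on every finite-dimensional irreducible $\dd$-module. Perfect linear Lie algebras are algebraic. Let $D,G_1,G_2\subset GL(\dd)$ be the connected algebraic groups whose Lie algebras are ${\rm ad}\,\dd$, ${\rm ad}\,\g_1$ and ${\rm ad}\,\g_2$.

\medskip\noindent
{\bf Lemma 1} {\it $\g_1\cap x(\g_2)=0$ for all $x\in D$.}\\
{\bf Proof:} Let $f(x):=\det\big(\langle e_i,x(e^j)\rangle\big)$. The groups $G_1,G_2$ have no non-trivial characters, so $f(g_1xg_2)=f(x)$ for $g_i\in G_i$. The set $G_1G_2$ is dense in $D$, so $f=1$ identically. Thus $\g_1$ and $x(\g_2)$ pair nondegenerately. As $\g_1$ is isotropic, their intersection is zero. \qed

\noindent
{\bf Lemma 2} {\it Every element of $\p_1\cap\p_2$ is nilpotent.}\\
{\bf Proof:} The $\p_i$ are perfect, hence closed under Jordan decomposition. So it suffices to show that a semisimple $t\in\p_1\cap\p_2$ is zero. Lift $t$ to $\g_i$ and take the semisimple part of the lift. This gives semisimple elements $t_i\in\g_i$ which map to $t$, so $t_1-t_2\in\nn$.

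By induction along the lower central series of $\nn$, there is $x\in\exp({\rm ad}\,\nn)$ such that $x(t_2)=t_1+m$ with $m\in\nn$ and $[t_1,m]=0$. Uniqueness of the Jordan decomposition gives $m=0$. So $t_1\in\g_1\cap x(\g_2)=0$, and $t=0$. \qed

\noindent
{\bf Lemma 3} {\it $\bar r$ is skew-symmetric.}\\
{\bf Proof:} Put $z:=\sum[e_i,e^i]$. For $y\in\g_j$ we have $\langle z,y\rangle=\pm{\rm tr}({\rm ad}\,y|_{\g_j})=0$. Hence $z=0$.

The symmetric part of $\bar r$ is invariant, so it is a linear combination of the Casimir tensors of the simple ideals of $\s$. Project to one such ideal $\mathfrak a$, with Killing form $\kappa$ and corresponding Casimir tensor $\Omega$. The image of $\bar r$ is $\rho+c\,\Omega$, where $\rho=\sum a_i\ot b_i$ is skew-symmetric, and $\sum[a_i,b_i]=0$ because $z=0$. The CYBE reads
$$[\rho_{12},\rho_{13}]+[\rho_{12},\rho_{23}]+[\rho_{13},\rho_{23}]+c^2[\Omega_{13},\Omega_{23}]=0.$$
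Apply the functional $u\ot v\ot w\mapsto\kappa([u,v],w)$. Each of the first three terms gives
$$\sigma:=\sum_{i,j}\kappa([a_i,a_j],[b_i,b_j]),$$
and the last gives $-c^2\dim\mathfrak a$. On the other hand, the Jacobi identity gives
$$\sum_{i,j}\Big(\kappa([a_i,a_j],[b_i,b_j])+\kappa([a_j,b_i],[a_i,b_j])+\kappa([b_i,a_i],[a_j,b_j])\Big)=0.$$
The second sum equals $\sigma$ by skew-symmetry of $\rho$, and the third is zero. So $\sigma=0$, and hence $c=0$. \qed

Since $\bar r$ is skew-symmetric and lies in $\p_1\ot\p_2$, it lies in $\Lambda^2(\p_1\cap\p_2)$. Choose a composition series of $W$. On the associated graded module, $\dd$ acts through $\s$. By Lemma 2 and Engel's theorem, $\p_1\cap\p_2$ acts there by strictly triangular matrices. So $r_\dd$ is nilpotent on ${\rm gr}(W\ot W)$, and hence on $W\ot W$. \qed

\noindent
{\bf Proof of Theorem \ref{cybe}:}
Let $\g_+$ and $\g_-$ be the spans of the left and of the right tensor components of $r$. By [RS] (see also [EK]), they are Lie subalgebras of $M_n(\C)$, and $\dd:=\g_+\oplus\g_-$ has the structure of a Manin triple such that the two inclusions define a Lie algebra homomorphism $\pi:\dd\to M_n(\C)$ with $(\pi\ot\pi)(r_\dd)=r$.

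Let $\lambda$ be a linear functional on $\g_-$ which vanishes on $[\g_-,\g_-]$, and put $y:=(id\ot\lambda)(r)\in\g_+$. Applying $id\ot id\ot\lambda$ to the CYBE, we get $[r,y\ot1+1\ot y]=0$. So $\exp(ty)$ lies in $S(r)$ for all $t\in\C$, and $y$ is a scalar. The same holds with $\g_+$ and $\g_-$ interchanged.

Taking $\lambda={\rm tr}$, we find that both partial traces of $r$ are scalars. Hence $r=c\,(1\ot1)+r_0$ with $r_0\in sl_n\ot sl_n$. Clearly $r_0$ solves the CYBE and $S(r_0)=S(r)$. Also $r_0\ne0$, as $n>1$.

Replace $r$ by $r_0$. Now $y$ is a scalar of trace zero, so $y=0$. Since $r_0$ is a nondegenerate element of $\g_+\ot\g_-$, this forces $\lambda=0$. Thus $\g_-$ is perfect, and likewise so is $\g_+$. By Theorem \ref{nil}, $r_0$ is nilpotent.

Suppose that $\C^n$ is a completely reducible $\dd$-module. Then $\pi(\nn)=0$, so $r_0$ is the image of $\bar r$. By Theorem \ref{nil}, $\g_+$ consists of nilpotent matrices. Being perfect, it is zero, which contradicts $r_0\ne0$.

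Suppose finally that $r_0$ is skew-symmetric. Then $\g_+=\g_-$ inside $M_n(\C)$, so $\mathfrak k:=\ker\pi$ has half the dimension of $\dd$ and is complementary to each of the two summands of $\dd$. Since $\pi\ot\pi$ kills the symmetric part of $r_\dd$, we have $\mathfrak k^\perp\subset\mathfrak k$, and therefore $\mathfrak k=\mathfrak k^\perp$. An isotropic ideal is abelian, so $\mathfrak k\subset\nn$. Hence $\p_1=\p_2=\s$, and $\s=0$ by Theorem \ref{nil}. So $\dd$ is both solvable and perfect, and again $r_0=0$, a contradiction. \qed

\section{Concluding Questions and Remarks}
\begin{Question}{\rm
\begin{enumerate}
\item Can the Hopf algebra in Theorem \ref{main} be chosen to have no non-trivial normal Hopf subalgebras?
\item Which linear algebraic groups are automorphism groups of non-semisimple finite-dimensional Hopf algebras?
\item If a solution $r\in sl_n\ot sl_n$ of the CYBE is not nilpotent, must $S(r)$ contain a non-trivial torus?
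\end{enumerate}}
\end{Question}

\begin{Remark}{\rm
\begin{enumerate}
\item A bicrossproduct with $A,B\ne1$ has the non-trivial normal Hopf subalgebra $\C[B]^*$. So question 1 needs a different construction.
\item In question 2 there is an obstruction which has no semisimple counterpart. By [LR], the square of the antipode is a non-trivial element of $\Aut(H)$, and it is central.
\item By Theorem \ref{cybe}, the group $S(r)$ in question 3 has positive dimension.
\end{enumerate}}
\end{Remark}

\end{document}
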